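\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\oqmmn}{\mathcal{O}_q(M_{m,n})}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\qh}{\widehat{q}}

\title[Dimension of $H$-strata in quantum matrices]{A short proof of the bound on the dimension of $H$-strata in quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell and Launois proved that the dimensions of the torus strata in the prime spectrum of generic $m\times n$ quantum matrices are exactly the integers from $0$ to $\min(m,n)$. We give a short proof that uses no deleting derivations, Cauchon diagrams or quantum minors. Row reduction over a division ring shows that a prime ideal invariant under rescaling the columns is also invariant under rescaling the rows. The strata are therefore those of a torus of rank $n$, which gives the bound. Diagonal matrices realize all the values.
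\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be a field, let $q\in\K^*$ be an element that is not a root of unity, and put $\qh:=q-q^{-1}$. The algebra $R=\oqmmn$ of $m\times n$ quantum matrices has generators $Y_{i,\alpha}$, with $1\le i\le m$ and $1\le\alpha\le n$, and relations
\begin{equation}\label{relations}
\begin{array}{ll}
Y_{i,\alpha}Y_{i,\beta}=qY_{i,\beta}Y_{i,\alpha} & (\alpha<\beta),\\
Y_{i,\alpha}Y_{j,\alpha}=qY_{j,\alpha}Y_{i,\alpha} & (i<j),\\
Y_{i,\beta}Y_{j,\alpha}=Y_{j,\alpha}Y_{i,\beta} & (i<j,\ \alpha<\beta),\\
Y_{i,\alpha}Y_{j,\beta}=Y_{j,\beta}Y_{i,\alpha}+\qh\,Y_{i,\beta}Y_{j,\alpha}\qquad & (i<j,\ \alpha<\beta).
\end{array}
\end{equation}
Rescaling rows and columns defines a rational action of $\hc=(\K^*)^{m+n}$ on $R$ by automorphisms:
$$(\lambda_1,\dots,\lambda_m,\mu_1,\dots,\mu_n)\cdot Y_{i,\alpha}=\lambda_i\mu_\alpha Y_{i,\alpha}.$$
We call the subgroup $\cc\cong(\K^*)^n$ given by $\lambda_1=\dots=\lambda_m=1$ the \emph{column torus}.

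Let $G$ be either of these tori. The largest $G$-invariant ideal inside an ideal $P$ is $(P:G):=\bigcap_{g\in G}g\cdot P$. The nonempty fibres of the map $P\mapsto(P:G)$ on $\spec(R)$ are the \emph{$G$-strata}, and the \emph{dimension} of a stratum is the greatest length of a chain of primes in it. Goodearl and Letzter \cite{GL00} showed that every stratum is homeomorphic to the spectrum of a commutative Laurent polynomial ring, and that its dimension is at most the rank of the torus. Since a one-dimensional subtorus of $\hc$ acts trivially, this bounds the dimensions of the $\hc$-strata by $m+n-1$. The sharp statement is the main theorem of Bell and Launois \cite[Theorem 1.1]{BL}.

\begin{thm}[Bell--Launois]\label{intro-bound}
Every $\hc$-stratum of $\oqmmn$ has dimension at most $\min(m,n)$, and every integer $d$ with $0\le d\le\min(m,n)$ is the dimension of some $\hc$-stratum.
\end{thm}

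The proof in \cite{BL} uses Cauchon's theory of deleting derivations \cite{C1,C2} to identify each stratum with the spectrum of a quantum torus attached to a Cauchon diagram. The dimension becomes the nullity of a skew-symmetric matrix, which is bounded by a block triangularization. The second assertion is deduced from a theorem of Launois and Lenagan \cite{LL} on the stratum of $(0)$. Later, Bell, Casteels and Launois \cite{BCL1} expressed the same nullity as the number of cycles of even length in a permutation. They \cite{BCL2} and, independently, Yakimov (see \cite[\S4]{Y2}) also found a formula for all quantum Schubert cells. These formulas say more than Theorem \ref{intro-bound}, but each rests on a classification of the $\hc$-invariant primes, obtained either by deleting derivations or from the representation theory of quantized enveloping algebras.

Our proof needs no such classification and no dimension formula. We show that the general bound of Goodearl and Letzter is already sharp once it is applied to a smaller torus.

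\begin{thm}\label{intro-column}
Every $\cc$-invariant prime ideal of $\oqmmn$ is $\hc$-invariant. Consequently, the $\cc$-strata and the $\hc$-strata are the same.
\end{thm}

We prove this directly from the relations \eqref{relations}, by considering a shortest vector in the row space of the matrix $(I_m\mid Y)$, with the columns of $Y$ reversed, over the division ring of fractions of a prime factor of $R$. Apart from textbook facts on noetherian rings, we quote only two results: the stratification theorem, and the complete primeness of the primes of $R$. Both are also part of the background of \cite{BL}. The other results of \cite{BL}, on Cauchon diagrams and CGL extensions, are neither used nor reproved here.

Several ingredients come from earlier work. Lemma \ref{rtt} is the $RTT$ form of the relations, due to Faddeev, Reshetikhin and Takhtadzhyan \cite{FRT}. The choice of a shortest vector imitates the construction of the permutation of a positroid from linear dependencies among consecutive vectors \cite{P,KLS}. The statement of Proposition \ref{key} was suggested by the equations $v_b=-v_{\tau(b)}$ of \cite[Lemma 4.2]{BCL1}. Elements that induce torus automorphisms on the $\hc$-prime factors of $R$ are also known: Yakimov \cite{Y1} obtains such normal elements by representation theory. Here such elements are produced for an arbitrary prime by linear algebra.

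The paper is arranged as follows. In \S2 we state the two quoted results and rewrite the relations. In \S3 we prove Theorem \ref{intro-column}, and in \S4 we deduce Theorem \ref{intro-bound}.

We keep the following conventions.
\begin{enumerate}
\item[$(i)$] The field $\K$ need not be algebraically closed and has any characteristic. It is infinite, because $q$ has infinite order.
\item[$(ii)$] $\delta_{i,j}$ is the Kronecker symbol, and $[i<j]$ equals $1$ if $i<j$ and $0$ otherwise.
\item[$(iii)$] $\rho_k\in\hc$ multiplies row $k$ by $q$, and $\gamma_\ell\in\cc$ multiplies column $\ell$ by $q$; that is,
$$\rho_k(Y_{i,\alpha})=q^{\delta_{i,k}}Y_{i,\alpha},\qquad \gamma_\ell(Y_{i,\alpha})=q^{\delta_{\alpha,\ell}}Y_{i,\alpha}.$$
\end{enumerate}

\section{Quantum matrices}

This section collects what we need to know about $R$.

\subsection{Two theorems of Goodearl and Letzter}

The algebra $R$ is noetherian, being an iterated Ore extension of $\K$. So the following result applies to $R$, with either $G=\hc$ or $G=\cc$.

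\begin{thm}[{\cite{GL00}; see \cite[II.2.9 and II.2.13]{BG}}]\label{strat}
Let a torus $G=(\K^*)^r$ act rationally by automorphisms on a noetherian $\K$-algebra $A$.
\begin{enumerate}
\item If $P$ is a prime ideal of $A$, then so is $(P:G)$.
\item Each $G$-stratum of $\spec(A)$ is homeomorphic to the spectrum of a commutative Laurent polynomial ring in at most $r$ indeterminates over a field. In particular, its dimension is at most $r$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 3.2]{GL94}}]\label{domain}
If $P$ is a prime ideal of $R$, then $R/P$ is a domain.
\end{thm}

The latter is stated in \cite{GL94} for square matrices. The rectangular case follows, since $R$ is the factor of a square quantum matrix algebra by the generators in the extra rows or columns. Being a noetherian domain, $R/P$ has a division ring of fractions.

\subsection{The relations as a single identity}

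\begin{lem}\label{rtt}
For all row indices $i,j$ and all column indices $\alpha,\beta$, we have
\begin{equation}\label{eq-rtt}
q^{\delta_{i,j}}Y_{i,\alpha}Y_{j,\beta}+\qh\,[j<i]\,Y_{j,\alpha}Y_{i,\beta}
\ =\ q^{\delta_{\alpha,\beta}}Y_{j,\beta}Y_{i,\alpha}+\qh\,[\alpha<\beta]\,Y_{j,\alpha}Y_{i,\beta}.
\end{equation}
\end{lem}

\begin{proof}
Put $A=Y_{i,\alpha}Y_{j,\beta}$, $B=Y_{j,\beta}Y_{i,\alpha}$ and $C=Y_{j,\alpha}Y_{i,\beta}$. Since $C=A$ when $i=j$, and $C=B$ when $\alpha=\beta$, the identity amounts to the following table.
$$\begin{array}{c|ccc}
 & \alpha<\beta & \alpha=\beta & \alpha>\beta\\ \hline
i<j & A=B+\qh\,C & A=qB & A=B\\
i=j & A=qB & A=B & B=qA\\
i>j & A=B & B=qA & B=A+\qh\,C
\end{array}$$
Each entry can be read off from \eqref{relations}.
\end{proof}

\section{Primes invariant under the column torus}

The aim of this section is to prove Theorem \ref{intro-column}.

\subsection{Automorphisms that fix a prime ideal}

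We first show that, for any given prime, rescaling a row can be compensated by rescaling a later row or a column.

\begin{prop}\label{key}
Let $P$ be a prime ideal of $R$ and let $1\le k\le m$. Then $P$ is invariant under at least one of the automorphisms
$$\rho_k,\qquad \rho_k\rho_t\quad(k<t\le m),\qquad \rho_k\gamma_\ell^{-1}\quad(1\le\ell\le n).$$
\end{prop}

\begin{proof}
Let $D$ be the division ring of fractions of $R/P$, let $\pi:R\to D$ be the natural map, and put $y_{i,\alpha}=\pi(Y_{i,\alpha})$. The vectors
$$v=(v_1,\dots,v_{m+n})=(a_1,\dots,a_m,\,b_n,\dots,b_1),\qquad a_j\in D,\quad b_\beta=\sum_{j=1}^m a_jy_{j,\beta},$$
form a left $D$-subspace $V$ of $D^{m+n}$. Note the reversed order of the $b_\beta$. Among the vectors of $V$ with
$$v_1=\dots=v_{k-1}=0\quad\text{and}\quad v_k=1,$$
choose $v$ so that the position $t$ of its last nonzero coordinate is as small as possible. Set $u:=v_t$.

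If $t=k$, then $y_{k,\beta}=b_\beta=0$ for all $\beta$. Thus $\pi\rho_k=\pi$, and $P$ is invariant under $\rho_k$. We may therefore assume that $t>k$. Define
$$\theta:=\begin{cases}\rho_t^{-1}&\text{if } t\le m\text{, so that } u=a_t,\\[2pt]
\gamma_\ell&\text{if } t=m+n+1-\ell>m\text{, so that } u=b_\ell.\end{cases}$$

Fix a generator $Y_{i,\alpha}$, and define $v'=(a'_1,\dots,a'_m,b'_n,\dots,b'_1)$ by
\begin{align*}
a'_j&=a_jy_{i,\alpha}\qquad(j\ne i),\\
a'_i&=q\,a_iy_{i,\alpha}+\qh\sum_{j<i}a_jy_{j,\alpha},\\
b'_\beta&=q^{\delta_{\alpha,\beta}}\,b_\beta y_{i,\alpha}+\qh\,[\alpha<\beta]\,b_\alpha y_{i,\beta}.
\end{align*}
Apply $\pi$ to \eqref{eq-rtt}, multiply on the left by $a_j$, and sum over $j$. The result is $\sum_j a'_jy_{j,\beta}=b'_\beta$, so $v'\in V$.

\medskip
\noindent{\bf Claim:} The vector $v'$ vanishes outside the positions $k,\dots,t$, and
$$v'_k=\pi\rho_k(Y_{i,\alpha}),\qquad v'_t=u\cdot\pi\theta(Y_{i,\alpha}).$$

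\noindent{\it Proof of the claim.}
If $i\le k$, then the sum in the formula for $a'_i$ is zero. So, whatever $i$ is, we have $a'_j=q^{\delta_{i,j}}a_jy_{i,\alpha}$ for all $j\le k$. This settles the positions up to $k$. For the positions from $t$ onwards there are two cases.

Suppose that $t>m$. Then $b_1=\dots=b_{\ell-1}=0$, so $b'_\beta=q^{\delta_{\alpha,\beta}}b_\beta y_{i,\alpha}$ for all $\beta\le\ell$, as required.

Suppose that $t\le m$. Then all the $b_\beta$ vanish, and hence so do all the $b'_\beta$. If $i\ge t$, then $a_j=0$ for $j>i$, so the equation $b_\alpha=0$ reads $\sum_{j<i}a_jy_{j,\alpha}=-a_iy_{i,\alpha}$. This gives
$$a'_i=(q-\qh\,)\,a_iy_{i,\alpha}=q^{-1}a_iy_{i,\alpha}.$$
So, whatever $i$ is, we have $a'_j=q^{-\delta_{i,j}}a_jy_{i,\alpha}$ for all $j\ge t$, as required.\hfill$\square$

\medskip
By the claim, $w:=v'-v'_kv\in V$ vanishes outside the positions $k+1,\dots,t$. If $w_t$ were nonzero, then the vector $v-uw_t^{-1}w$ would contradict the minimality of $t$. Hence $v'_t=v'_ku$; that is,
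$$u\cdot\pi\theta(Y_{i,\alpha})\cdot u^{-1}=\pi\rho_k(Y_{i,\alpha}).$$
Neither $u$ nor $\theta$ depends on $(i,\alpha)$. The homomorphisms $x\mapsto u\cdot\pi\theta(x)\cdot u^{-1}$ and $\pi\rho_k$ from $R$ to $D$ thus agree on all the generators, and so are equal. Their kernels are $\theta^{-1}(P)$ and $\rho_k^{-1}(P)$. Therefore $\rho_k\theta^{-1}(P)=P$.
\end{proof}

For example, take $m=2$, $n=1$, $P=(0)$ and $k=1$. Then $v=(1,-y_{1,1}y_{2,1}^{-1},0)$, and conjugation by $u=-y_{1,1}y_{2,1}^{-1}$ multiplies both generators by $q$, so it induces $\rho_1\rho_2$.

\subsection{Proof of Theorem \ref{intro-column}}

Let $P$ be a $\cc$-invariant prime. It is invariant under every $\gamma_\ell$, so Proposition \ref{key}, applied for $k=m,m-1,\dots,1$ in turn, shows that it is invariant under every $\rho_k$.

Fix $k$, and grade $R=\bigoplus_{e\ge0}R_e$ by the degree in the generators of row $k$. The automorphism $\rho_k$ acts on $R_e$ by $q^e$. These scalars are distinct, so $P=\bigoplus_e(P\cap R_e)$. Thus $P$ is invariant under every rescaling of row $k$. As this holds for all $k$, the ideal $P$ is $\hc$-invariant.

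Now let $P$ be any prime. By Theorem \ref{strat}(1), the ideal $(P:\cc)$ is a $\cc$-invariant prime. It is therefore $\hc$-invariant, and so $(P:\cc)\subseteq(P:\hc)$. The opposite inclusion holds because $\cc\subseteq\hc$. Hence $(P:\cc)=(P:\hc)$ for all $P$, and the two tori have the same strata.\qed

\section{Dimension of $\hc$-strata}

In this section we construct a stratum of each permitted dimension and complete the proof of Theorem \ref{intro-bound}.

\subsection{Strata of diagonal matrices}

\begin{prop}\label{diagonal}
If $0\le d\le\min(m,n)$, then $R$ has an $\hc$-stratum of dimension $d$.
\end{prop}

\begin{proof}
Let $S=\K[z_1,\dots,z_d]$ be a commutative polynomial ring. Send $Y_{i,i}$ to $z_i$ for $i\le d$, and send all the other generators to $0$. Each product in the first three lines of \eqref{relations} involves an off-diagonal generator and so goes to $0$. The fourth line then holds because $S$ is commutative. We obtain a surjective homomorphism $\varphi:R\to S$, which is equivariant when $\hc$ acts on $S$ by $z_i\mapsto\lambda_i\mu_iz_i$. Let $J=\ker\varphi$.

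For $0\le e\le d$, let $Q_e$ be the prime ideal $(z_1-1,\dots,z_e-1)$ of $S$, with $Q_0=(0)$. If $f\in(Q_e:\hc)$, then every $\hc$-translate of $f$ vanishes at $(1,\dots,1)$. So $f$ vanishes on $(\K^*)^d$, and $f=0$ since $\K$ is infinite. Hence $(\varphi^{-1}(Q_e):\hc)=J$ for all $e$, and
$$J=\varphi^{-1}(Q_0)\subsetneq\varphi^{-1}(Q_1)\subsetneq\dots\subsetneq\varphi^{-1}(Q_d)$$
is a chain in the stratum of $J$. There is no longer one, because all the primes of this stratum contain $J$, and $R/J\cong S$ has Krull dimension $d$.
\end{proof}

\subsection{Proof of Theorem \ref{intro-bound}}

Transposition $Y_{i,\alpha}\mapsto Y_{\alpha,i}$ is an isomorphism from $\oqmmn$ to $\mathcal{O}_q(M_{n,m})$ that exchanges row and column rescalings, so we may assume that $n\le m$. By Theorem \ref{intro-column}, every $\hc$-stratum is a stratum of the torus $\cc\cong(\K^*)^n$. Its dimension is therefore at most $n$, by Theorem \ref{strat}(2). By Proposition \ref{diagonal}, each of the values $0,1,\dots,n$ occurs.\qed

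\end{document}
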